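\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title[An energy proof for a supercritical drift-diffusion equation]{An energy proof of global regularity for a supercritical drift-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Burczak and Granero-Belinch\'on: the one-dimensional Keller-Segel equation with logistic rate $r$, chemosensitivity $\chi$ and diffusion of order $\alpha\in(0,2]$ has global smooth solutions whenever $\alpha>1-r/\chi$. The $L^p$ bound supplied by the logistic term closes the $H^1$ energy estimate directly, through the inequalities of H\"older and Sobolev. No pointwise estimate of the fractional laplacian is needed. The original statement also asserts real analyticity at positive times. We prove this for $\alpha\geq1$ and show that it is false for $\alpha<1$, where Gevrey regularity holds instead.
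\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In the drift-diffusion equation
\begin{equation}\label{eq1}
\pat u=-\Lambda^\alpha u+\chi\pax(uB(u))+ru(1-u),\qquad \Lambda=\sqrt{-\pax^2},
\end{equation}
a density $u\geq0$ is concentrated by the drift, spread by the fractional diffusion and damped by the logistic term. Without damping, diffusion of order $\alpha<1$ does not prevent blow-up \cite{BC}, and this range is called supercritical. Burczak and Granero-Belinch\'on \cite{BG1} discovered that any $r>0$ restores global regularity in a part of it. This note gives a simpler proof of their result.

\subsection{Considered problem}
Let $x\in\TT=\RR/2\pi\ZZ$, let $\chi,r,\beta>0$ and $0<\alpha\leq2$. We treat both drifts of \cite{BG1},
\begin{equation}\label{eqB}
B(u)=\Lambda^{\beta-1}H(1+\Lambda^\beta)^{-1}u\qquad\text{or}\qquad B(u)=\Lambda^{-1}H(u-\langle u\rangle).
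\end{equation}
Here $H$ is the Hilbert transform, so that $\pax H=\Lambda$, and $\langle u\rangle$ is the mean of $u$. In either case $B(u)$ has mean zero and
\begin{equation}\label{eqK}
\pax B(u)=u-Ku,\qquad\text{where}\quad Ku=(1+\Lambda^\beta)^{-1}u\quad\text{or}\quad Ku=\langle u\rangle .
\end{equation}

\subsection{Outline of results}
Theorem \ref{th:main} below gives global smooth solutions for $\alpha>1-r/\chi$. The idea is as follows. Choose $\theta$ with
\begin{equation}\label{theta}
\max\{0,1-r/\chi\}<\theta<\min\{1,\alpha\}.
\end{equation}
By the left inequality, the logistic term keeps $u$ bounded in $L^{1/\theta}$. In the equation for $u_x$, the function $u$ plays the role of a potential, and
\begin{equation}\label{idea}
\int u\,u_x^2\leq\|u\|_{1/\theta}\|u_x\|_{2/(1-\theta)}^2\leq C\|u\|_{1/\theta}\|\Lambda^{\theta/2}u_x\|_2^2 .
\end{equation}
By the right inequality in \eqref{theta}, the dissipation $\|\Lambda^{\alpha/2}u_x\|_2^2$ absorbs this term at all but finitely many frequencies. Hence $u$ is bounded in $H^1$, and the solution continues forever.

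One clause of \cite[Theorem 2]{BG1} needs a correction. Analyticity is asserted there for every admissible $\alpha$, although the local result behind it, \cite[Lemma 3]{BG1}, gives it only for $\alpha\geq1$. Proposition \ref{pr:no} shows that it fails for $\alpha<1$. Everything else in that theorem is proved here as stated. The separate result of \cite{BG1} on weak solutions is not discussed.

\subsection{Plan of the paper}
Section \ref{sec:2} compares the argument with earlier ones, and Section \ref{sec:3} contains the statements. Section \ref{sec:4} proves the local theory and the Lebesgue bounds. The global argument consists of Lemma \ref{lem:Lp} and Section \ref{sec:5}. Section \ref{sec:6} proves Proposition \ref{pr:no}, which is not used for Theorem \ref{th:main}.

\subsection{Notation}
Functions are real valued. We normalize the measure, writing
$$
\int f=\langle f\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}f\,dx,\qquad \|f\|_q=\langle|f|^q\rangle^{1/q},\qquad \hat f(k)=\int fe^{-ikx}.
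$$
The usual $L^1$ norm is $\|f\|_{L^1}=2\pi\|f\|_1$. Constants $C$ may change from line to line and may always depend on $\alpha,\beta,\chi,r,\theta$. By \eqref{eqK}, equation \eqref{eq1} reads
\begin{equation}\label{eq2}
\begin{gathered}
\pat u+\Lambda^\alpha u=N(u):=\chi B(u)u_x+G(u),\\
G(u)=ru+(\chi-r)u^2-\chi uKu .
\end{gathered}
\end{equation}
A \emph{solution} on $[0,T]$ is a function $u\in C([0,T];H^3)$ satisfying this equation. It then belongs to $C^1([0,T];H^1)$, which justifies the energy identities below.

\subsection{Functional spaces}
We set $H^0=L^2$ and $\|f\|_{H^s}^2=\|f\|_2^2+\|\Lambda^sf\|_2^2$ for $s>0$. Three classical facts are used.
\begin{itemize}
\item[(F1)] For $0<a\leq2$ and $s>0$, the operator $e^{-s\Lambda^a}$ is convolution with a probability measure, the periodized symmetric stable law \cite{Feller}.
\item[(F2)] If $0<\theta<1$ and $\langle f\rangle=0$, then $\|f\|_{2/(1-\theta)}\leq C\|\Lambda^{\theta/2}f\|_2$ (Sobolev's inequality, see \cite{BO}).
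\item[(F3)] $\|f\|_\infty\leq C\|f\|_{H^1}$, and $\|fg\|_{H^s}\leq C\|f\|_{H^1}\|g\|_{H^s}$ for $0\leq s\leq1$. The latter is clear for $s=0,1$ and follows for other $s$ by interpolation.
\end{itemize}

\section{Prior results for fractional Keller-Segel equations}\label{sec:2}
The proof in \cite{BG1} starts from an $L^p$ bound, of the kind used by Tello \& Winkler \cite{TW} for the classical laplacian. It then derives a pointwise lower bound for the dissipation, following C\'ordoba \& C\'ordoba \cite{CC} and Constantin \& Vicol \cite{CV}. Burczak and Granero-Belinch\'on treated two dimensions in \cite{BG2}. In \cite{BG3} they gave a much shorter derivation of the $L^\infty$ bound and made it uniform in time.

The argument of \cite{BG3} is the simplest we know of. After the $L^p$ bound it needs three further steps: a nonlinear maximum principle, obtained from the singular integral for $\Lambda^\alpha$ with $\alpha<2$; a differential inequality for $\max_xu$; and a continuation criterion in $L^\infty$. We keep the $L^p$ bound, so Lemma \ref{lem:Lp} is not new. The first two steps are replaced by \eqref{idea}. The third is not needed, since we bound the norm that determines the local existence time. All admissible $\alpha$, including $\alpha=2$, and all ratios $r/\chi$ are handled at once.

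The closest precedents for our argument concern $r=0$. Escudero \cite{E} passed from a Lebesgue bound to an $H^1$ bound by the energy identity that we use. His estimate of $\int u\,u_x^2$ relies on $H^{\alpha/2}\subset L^\infty$, and so requires $\alpha>1$. Bournaveas \& Calvez \cite{BC} applied the inequalities of H\"older and Sobolev, as in \eqref{idea}, to powers of $u$, and obtained global weak solutions for data small in $L^{1/\alpha}$. For $r>0$, estimates of this type give all finite $L^p$ norms in \cite{BG2}, but the $L^\infty$ bound there again comes from a pointwise argument. Our observation is that applying them to $u_x$, in place of a power of $u$, finishes the proof.

The exponential weight in our local theory is due to Foias \& Temam \cite{FT}. For related commutator estimates, see Levermore \& Oliver \cite{LO}, Biswas \cite{Bi} and Li \cite{Li}. Section \ref{sec:6} uses the Dirichlet quotient method for backward uniqueness, as in Bardos \& Tartar \cite{BT}.

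\section{Statement of results}\label{sec:3}
Throughout, $\gamma=\min\{\alpha,1\}$.

\begin{teo}\label{th:main}
Let $r,\chi,\alpha,\beta>0$ satisfy $1-r/\chi<\alpha\leq2$, let $B$ be either drift in \eqref{eqB}, and let $0\leq u_0\in H^3$. Then \eqref{eq1} has a unique solution $u\in C([0,\infty);H^3)$ with $u(0)=u_0$. It is nonnegative and
$$
\sup_{t\geq0}\|u(t)\|_{L^1}\leq\max\{2\pi,\|u_0\|_{L^1}\}.
$$
Moreover, there are $R,T_0,C_0>0$, depending only on the parameters and on an upper bound for $\|u_0\|_{H^1}$, such that for all $t\geq0$
\begin{equation}\label{bounds}
\|u(t)\|_{H^3}\leq e^{C_0t}\|u_0\|_{H^3},\qquad \big\|e^{\frac12\min\{t,T_0\}\Lambda^\gamma}u(t)\big\|_{H^1}\leq2R .
\end{equation}
In particular, $u$ is uniformly bounded, and for $t>0$ the function $u(t)$ is $C^\infty$. It is real analytic if $\alpha\geq1$, and of Gevrey class $1/\alpha$ if $\alpha<1$.
\end{teo}

The restriction on analyticity cannot be removed.

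\begin{prop}\label{pr:no}
Let the parameters be as in Theorem \ref{th:main}, with $\alpha<1$, and let $T>0$. There is a strictly positive $u_0\in H^3$ for which $u(T)$ is not real analytic.
\end{prop}

\section{Preliminary results}\label{sec:4}
\subsection{Elliptic estimates}
The symbol of $K$ takes values in $[0,1]$. Thus $K$ is a contraction on every $H^s$, and $|\widehat{B(u)}(l)|\leq|\hat u(l)|/|l|$ for $l\neq0$.

\begin{lem}\label{lem:K}
There is $\kappa=\kappa(\beta)$ such that $\|Kf\|_q\leq\kappa\|f\|_q$ for $1\leq q\leq\infty$, and $Kf\geq-\kappa\|f\|_1$ whenever $f\geq0$.
\end{lem}
\begin{proof}
This is obvious for $Kf=\langle f\rangle$. If $\beta\leq2$, then $(1+\Lambda^\beta)^{-1}=\int_0^\infty e^{-s}e^{-s\Lambda^\beta}ds$ is convolution with a probability measure, by (F1). If $\beta>2$, its symbol is summable, so it is convolution with a bounded function.
\end{proof}

\subsection{Local existence}
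The next lemma holds for all $0<\alpha\leq2$. The method is standard, and the exponential weight is included to obtain the smoothing at the same time.

\begin{lem}\label{lem:local}
(i) The difference $h=u-\tilde u$ of two solutions on $[0,T]$ satisfies
\begin{equation}\label{diff}
\Big|\frac12\frac{d}{dt}\|h\|_{H^m}^2+\|\Lambda^{\alpha/2}h\|_{H^m}^2\Big|\leq C\|h\|_{H^m}^2,\qquad m=0,1,
\end{equation}
where $C$ depends on a bound for $u,\tilde u$ in $C([0,T];H^2)$. In particular, solutions are unique.

(ii) For each $R>0$ there are $T_0,C_0>0$ such that every $u_0\in H^3$ with $\|u_0\|_{H^1}\leq R$ is the initial value of a solution on $[0,T_0]$ satisfying \eqref{bounds}.
\end{lem}
\begin{proof}
Integration by parts gives
\begin{equation}\label{transport}
|(bf_x,f)_{H^m}|\leq\tfrac12\|b_x\|_\infty\|f\|_{H^m}^2,\qquad m=0,1.
\end{equation}

\textbf{Part (i).} We have $\pat h+\Lambda^\alpha h=\chi B(u)h_x+g$, where
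$$
g=\chi B(h)\tilde u_x+G(u)-G(\tilde u).
$$
By (F3), $\|g\|_{H^m}\leq C\|h\|_{H^m}$. Pair the equation with $h$ and use \eqref{transport}.

\textbf{Part (ii).} Let $P_n$ be the projection onto frequencies $|k|\leq n$, and let $u^n=P_nu^n$ solve the system of ordinary differential equations
$$
\pat u^n+\Lambda^\alpha u^n=P_nN(u^n),\qquad u^n(0)=P_nu_0.
$$
We prove \eqref{bounds} for $u=u^n$ and then pass to the limit.

\emph{The weighted bound.} Put $W=e^{t\Lambda^\gamma/2}$, $U=Wu$ and $y=\|U\|_{H^1}\geq\|u\|_{H^1}$. Then
\begin{equation}\label{eqU}
\pat U+(\Lambda^\alpha-\tfrac12\Lambda^\gamma)U=P_n\big(\chi B(u)U_x+WG(u)+\chi E\big),
\end{equation}
with $E=W(B(u)u_x)-B(u)U_x$. Let $V$ have Fourier coefficients $|\hat U(k)|$. Since $|j+l|^\gamma\leq|j|^\gamma+|l|^\gamma$, the coefficients of $WG(u)$ are dominated by those of $C(V+V^2)$. Hence $\|WG(u)\|_{H^1}\leq C(y+y^2)$.

For $k=j+l$ and $j\neq0$, the mean value theorem and the inequality $|s^\gamma-1|\leq|s-1|$, with $s=|k|/|j|$, give
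$$
\big|e^{t|k|^\gamma/2}-e^{t|j|^\gamma/2}\big|\leq t\,|j|^{\gamma-1}|l|\,e^{t|j|^\gamma/2}e^{t|l|^\gamma/2}.
$$
Multiplying by $|j\hat u(j)\widehat{B(u)}(l)|$ and summing over $j+l=k$, we see that the coefficients of $E$ are dominated by those of $tV\Lambda^\gamma V$. So by (F3),
$$
|(E,U)_{H^1}|\leq\|E\|_{H^{1-\gamma/2}}\|U\|_{H^{1+\gamma/2}}\leq Cty\|U\|_{H^{1+\gamma/2}}^2 .
$$
Now pair \eqref{eqU} with $U$ in $H^1$. Using \eqref{transport} and $|k|^\alpha\geq|k|^\gamma$, we obtain
$$
\frac12\frac{d}{dt}y^2\leq C(1+y)y^2+\Big(Cty-\frac12\Big)\|U\|_{H^{1+\gamma/2}}^2 .
$$
Choose $T_0$ with $C(1+2R)T_0=1/2$. As long as $t\leq T_0$ and $y\leq2R$, the last term is nonpositive, and so $y\leq e^{1/2}R<2R$. By continuity, $u^n$ exists on $[0,T_0]$ and $y\leq2R$ there.

\emph{The $H^3$ bound.} By \eqref{eqK}, the function $\pax^3N(u)-\chi B(u)\pax^4u$ is a linear combination of $\pax^3u$ and of products $\pax^ju\,\pax^{3-j}z$, with $0\leq j\leq3$ and $z\in\{u,Ku\}$. Estimate the factor with an even number of derivatives in $L^\infty$ and the other in $L^2$. This bounds each product in $L^2$ by $C\|u\|_{H^1}\|u\|_{H^3}$. With \eqref{transport} for $m=0$, applied to $u$ and to $\pax^3u$, we get
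$$
\frac12\frac{d}{dt}\|u\|_{H^3}^2\leq C(1+\|u\|_{H^1})\|u\|_{H^3}^2\leq C_0\|u\|_{H^3}^2 .
$$

\emph{The limit.} On $[0,T_0]$, $u^n$ is bounded in $H^3$ and $\pat u^n$ in $H^1$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T_0];H^2)$. The limit $u$ satisfies \eqref{eq2} and \eqref{bounds}. By the second bound in \eqref{bounds}, $u$ is locally bounded in $H^4$ on $(0,T_0]$, hence continuous in $H^3$ there. As $t\to0$, $u(t)\to u_0$ weakly in $H^3$, and the first bound makes the convergence strong.
\end{proof}

\subsection{Auxiliary energy estimates}
From now on $\alpha>1-r/\chi$. Fix $\theta$ as in \eqref{theta} and put
$$
p=1/\theta>1,\qquad \delta=r-\chi(1-\theta)>0,\qquad \mathcal N=\max\{1,\|u_0\|_1\}.
$$

\begin{lem}\label{lem:Lp}
A solution with $u_0\geq0$ satisfies
$$
u\geq0,\qquad\|u(t)\|_1\leq\mathcal N,\qquad\|u(t)\|_p\leq\max\{\|u_0\|_p,(r+\chi\kappa\mathcal N)/\delta\}.
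$$
\end{lem}
\begin{proof}
Let $\phi(s)=(s_-)^p$ or $\phi(s)=(s_+)^p$. By convexity, (F1) and Jensen's inequality,
$$
\int\phi'(u)\,(e^{-\tau\Lambda^\alpha}u-u)\leq\int\phi(e^{-\tau\Lambda^\alpha}u)-\int\phi(u)\leq0 .
$$
Dividing by $\tau$ and letting $\tau\to0$ gives $\int\phi'(u)\Lambda^\alpha u\geq0$. Since $s\phi'(s)=p\phi(s)$, we also have $\int\phi'(u)\pax(uB(u))=(p-1)\int\phi(u)(u-Ku)$. Testing \eqref{eq1} with $\theta\phi'(u)$ therefore yields
\begin{equation}\label{Lp}
\theta\frac{d}{dt}\int\phi(u)\leq\int\phi(u)\big(r-\delta u-\chi(1-\theta)Ku\big).
\end{equation}
The bracket is bounded on compact time intervals, so the choice $\phi(s)=(s_-)^p$ and Gronwall's lemma give $u\geq0$. Integrating \eqref{eq1}, we find $\frac{d}{dt}\|u\|_1\leq r\|u\|_1(1-\|u\|_1)$, whence $\|u\|_1\leq\mathcal N$. Finally take $\phi(s)=(s_+)^p$ in \eqref{Lp}. By Lemma \ref{lem:K} and $\|u\|_{p+1}\geq\|u\|_p$,
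$$
\theta\frac{d}{dt}\|u\|_p^p\leq\|u\|_p^p\,\big(r+\chi\kappa\mathcal N-\delta\|u\|_p\big),
$$
which gives the last bound.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:5}
Let $u$ be the solution given by Lemma \ref{lem:local}, extended to its maximal interval $[0,T_{max})$.

\subsection{The $H^1$ bound}
By \eqref{eqK} and \eqref{eq2}, the derivative $w=u_x$ satisfies
$$
\pat w+\Lambda^\alpha w=\chi B(u)w_x+\big(r+(3\chi-2r)u-2\chi Ku\big)w-\chi uKw .
$$
Test with $w$ and integrate the transport term by parts:
$$
\frac12\frac{d}{dt}\|w\|_2^2+\|\Lambda^{\alpha/2}w\|_2^2=\int\Big(r+\big(\tfrac52\chi-2r\big)u-\tfrac32\chi Ku\Big)w^2-\chi\int uwKw .
$$
By H\"older's inequality and Lemma \ref{lem:K}, and then by Lemma \ref{lem:Lp} and (F2), the right-hand side is at most
$$
C(1+\|u\|_p)\|w\|_{2/(1-\theta)}^2\leq C_1\|\Lambda^{\theta/2}w\|_2^2,
$$
with $C_1$ independent of time. In Fourier variables,
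$$
\frac12\frac{d}{dt}\|w\|_2^2+\|w\|_2^2\leq\sum_{k\in\ZZ}\big(1+C_1|k|^\theta-|k|^\alpha\big)k^2|\hat u(k)|^2 .
$$
Since $\theta<\alpha$, the bracket is positive for only finitely many $k$. Since also $|\hat u(k)|\leq\|u\|_1\leq\mathcal N$, the sum is at most a constant $C_2$ independent of time. Thus $\|w(t)\|_2^2\leq\max\{\|w(0)\|_2^2,C_2\}$. Together with $|\hat u(0)|\leq\mathcal N$, this gives
\begin{equation}\label{H1}
\sup_{0\leq t<T_{max}}\|u(t)\|_{H^1}\leq R,
\end{equation}
where $R$ depends only on the parameters and on an upper bound for $\|u_0\|_{H^1}$.

\subsection{Conclusion}
By \eqref{H1}, Lemma \ref{lem:local} can be restarted at any time with the same $T_0$ and $C_0$. Hence $T_{max}=\infty$. Restarting at the multiples of $T_0$ gives the first bound in \eqref{bounds}, and restarting at $t-\min\{t,T_0\}$ gives the second. In particular,
$$
|\hat u(k,t)|\leq2R\,e^{-\frac12\min\{t,T_0\}|k|^\gamma},
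$$
which is the asserted analyticity or Gevrey regularity. Uniqueness is part of Lemma \ref{lem:local}. Nonnegativity and the $L^1$ bound are part of Lemma \ref{lem:Lp}. \qed

\section{Proof of Proposition \ref{pr:no}}\label{sec:6}
Let $X$ be the open subset of $H^3$ formed by the strictly positive functions, and write $S(u_0)=u(T)$. By \eqref{bounds}, the constant in \eqref{diff} is uniform for data in a bounded subset of $X$. In particular, $S:X\to L^2$ is continuous.

\subsection{A lower bound for differences}
Take two data in a fixed bounded subset of $X$ whose difference $h(0)\neq0$ is a trigonometric polynomial of degree at most $M$, where $M\geq1$. We claim that
\begin{equation}\label{lower}
\|h(T)\|_2\geq e^{-CM^\alpha}\|h(0)\|_2,
\end{equation}
where $C$ may depend on $T$ and on the bounded set, but not on $M$. As long as $h\neq0$, \eqref{diff} says that
\begin{equation}\label{log}
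\Big|\frac{d}{dt}\log\|h\|_{H^m}+a_m\Big|\leq C,\qquad a_m=\frac{\|\Lambda^{\alpha/2}h\|_{H^m}^2}{\|h\|_{H^m}^2},\qquad m=0,1.
\end{equation}
Put $\mu_k=|\hat h(k)|^2/\|h\|_2^2$. Expanding
$$
\sum_{j,k}(j^2-k^2)(|j|^\alpha-|k|^\alpha)\mu_j\mu_k\geq0
$$
shows that $a_1\geq a_0$. Hence $\frac{d}{dt}\log(\|h\|_{H^1}/\|h\|_2)\leq C$, and so $\|h\|_{H^1}\leq CM\|h\|_2$ for $t\leq T$. By Jensen's inequality,
$$
a_0=\sum_k|k|^\alpha\mu_k\leq\Big(\sum_kk^2\mu_k\Big)^{\alpha/2}\leq CM^\alpha .
$$
Now \eqref{log} with $m=0$ shows that $h$ does not vanish on $[0,T]$ and gives \eqref{lower}.

\subsection{The contradiction}
Suppose that $S(u_0)$ is real analytic for every $u_0\in X$. Then $X$ is the union of the relatively closed sets
$$
F_n=\big\{u_0\in X:\ |\widehat{S(u_0)}(k)|\leq ne^{-|k|/n}\text{ for all }k\big\},\qquad n\geq1 .
$$
By Baire's theorem, some $F_n$ contains a closed ball of $H^3$, say with centre $f$ and radius $\epsilon>0$.

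The real trigonometric polynomials $\psi$ of degree at most $M$ with $\|\psi\|_{H^3}=\epsilon$ form a sphere of dimension $2M$. The map $\psi\mapsto P_{M-1}S(f+\psi)$ sends this sphere continuously into a space of dimension $2M-1$. By the Borsuk-Ulam theorem, it takes the same value at some pair $\pm\psi$.

Let $h$ be the difference of the solutions with data $f\pm\psi$. Then $\|h(0)\|_2=2\|\psi\|_2\geq\epsilon M^{-3}$. On the other hand, $h(T)$ has no frequencies $|k|<M$, and both data lie in $F_n$. So \eqref{lower} gives
$$
\epsilon M^{-3}e^{-CM^\alpha}\leq\|h(T)\|_2\leq C(n)\,e^{-M/n}.
$$
Since $\alpha<1$, this is false for large $M$. \qed

\begin{thebibliography}{00}

\bibitem{BT}
C.~Bardos and L.~Tartar.
\newblock Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines.
\newblock {\em Arch. Rational Mech. Anal.}, 50:10--25, 1973.

\bibitem{BO}
\'A.~B\'enyi and T.~Oh.
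\newblock The Sobolev inequality on the torus revisited.
\newblock {\em Publ. Math. Debrecen}, 83(3):359--374, 2013.

\bibitem{Bi}
A.~Biswas.
\newblock Gevrey regularity for the supercritical quasi-geostrophic equation.
\newblock arXiv:1312.5960.

\bibitem{BC}
N.~Bournaveas and V.~Calvez.
\newblock The one-dimensional Keller-Segel model with fractional diffusion of cells.
\newblock {\em Nonlinearity}, 23(4):923--935, 2010.

\bibitem{BG1}
J.~Burczak and R.~Granero-Belinch\'on.
\newblock Global solutions for a supercritical drift-diffusion equation.
\newblock arXiv:1507.00694, 2015. Statements and numbering refer to the preprint.

\bibitem{BG2}
J.~Burczak and R.~Granero-Belinch\'on.
\newblock Suppression of blow up by a logistic source in 2D Keller-Segel system with fractional dissipation.
\newblock arXiv:1609.03935, 2016.

\bibitem{BG3}
J.~Burczak and R.~Granero-Belinch\'on.
\newblock Boundedness and homogeneous asymptotics for a fractional logistic Keller-Segel equations.
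\newblock arXiv:1707.04527, 2017.

\bibitem{CV}
P.~Constantin and V.~Vicol.
\newblock Nonlinear maximum principles for dissipative linear nonlocal operators and applications.
\newblock {\em Geom. Funct. Anal.}, 22(5):1289--1321, 2012.

\bibitem{CC}
A.~C\'ordoba and D.~C\'ordoba.
\newblock A maximum principle applied to quasi-geostrophic equations.
\newblock {\em Comm. Math. Phys.}, 249(3):511--528, 2004.

\bibitem{E}
C.~Escudero.
\newblock The fractional Keller-Segel model.
\newblock {\em Nonlinearity}, 19(12):2909--2918, 2006.

\bibitem{Feller}
W.~Feller.
\newblock {\em An Introduction to Probability Theory and Its Applications}, Vol.~II.
\newblock Second edition, Wiley, 1971.

\bibitem{FT}
C.~Foias and R.~Temam.
\newblock Gevrey class regularity for the solutions of the Navier-Stokes equations.
\newblock {\em J. Funct. Anal.}, 87(2):359--369, 1989.

\bibitem{LO}
C.~D. Levermore and M.~Oliver.
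\newblock Analyticity of solutions for a generalized Euler equation.
\newblock {\em J. Differential Equations}, 133(2):321--339, 1997.

\bibitem{Li}
D.~Li.
\newblock Optimal Gevrey regularity for supercritical quasi-geostrophic equations.
\newblock arXiv:2106.12439.

\bibitem{TW}
J.~I. Tello and M.~Winkler.
\newblock A chemotaxis system with logistic source.
\newblock {\em Comm. Partial Differential Equations}, 32(6):849--877, 2007.

\end{thebibliography}
\end{document}
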